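\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\err}{\mathsf{err}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\numberwithin{equation}{section}

\title{$k$-Min-Wise Hashing:\\ The Sharp Degree of Independence and Shorter Seeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Huang, Li, and Wang showed that $k$-min-wise hashing with multiplicative error $\delta$ requires exactly $\Theta(k+\log 1/\delta)$-wise independence. For polynomially small $\delta$, this gives families on $N$ keys with the optimal seed length $O(k\log N)$ once $k=\Omega(\log N)$. We strengthen both statements.

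We first determine the worst-case error of $t$-wise independence up to a factor $t^{O(1)}$, and hence the required degree of independence up to a factor $1+o(1)$, in every regime of $k$ and $\delta$. The error stays bounded as $N$ grows if and only if $t\ge 3k+2$. The required degree is $(3+o(1))k$ when $k$ dominates and $(1+o(1))\log_\varphi(1/\delta)$ when $\log 1/\delta$ dominates, where $\varphi$ is the golden ratio. The latter is new even for ordinary min-wise hashing.

We then construct explicit $k$-min-wise families with seed length $O(k\log N+\log(1/\delta)\log\log(1/\delta))$. For polynomially small $\delta$, this is optimal whenever $\log\log N\le k\le N^{1-c}$. We show that optimal families for $k=o(\log\log N)$ would improve the known generators for combinatorial rectangles.
\end{abstract}

\section{Introduction}

A min-wise hash function orders a universe of keys so that every member of a set is almost equally likely to come first. Broder, Charikar, Frieze, and Mitzenmacher~\cite{BCFM00} proposed the notion for estimating the similarity of documents, and it has become a standard way to sample from a data stream. Sampling several keys without replacement calls for the following extension, due to Feigenblat, Porat, and Shiftan~\cite{FPS11}.

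\begin{definition}[$k$-Min-Wise Hashing]
A family $\mathcal H$ of functions from $[N]$ to $[M]$ is $k$-min-wise with multiplicative error $\delta$ if all disjoint $X,Y\subseteq[N]$ with $|Y|\le k$ satisfy
$$
\left|\binom{|X|+|Y|}{|Y|}\Pr_{h\sim\mathcal H}\Big[\max_{y\in Y}h(y)<\min_{x\in X}h(x)\Big]-1\right|\le\delta .
$$
For $k=1$ the family is called min-wise.
\end{definition}

We study two costs of such families. One is the degree of independence that forces the property, which governs the space and evaluation time of polynomial hashing. The other is the seed length $\log|\mathcal H|$ of the best explicit family.

\subsection{Prior Works}

For $k=1$, the degree $\Theta(\log 1/\delta)$ was established by Indyk~\cite{Ind01} (sufficiency) and P\u{a}tra\c{s}cu and Thorup~\cite{PT16} (necessity). Knudsen and St\"ockel~\cite{KS15} proved that $4$-wise independence allows error $\Theta(\log N)$, and recorded the folklore fact that $5$-wise independence keeps the error bounded. For general $k$, the bound $O(k\log\log 1/\delta+\log 1/\delta)$ of~\cite{FPS11} was recently replaced by $\Theta(k+\log 1/\delta)$ in the work of Chen, Huang, Li, and Wang~\cite{CHLW26}, which incorporates~\cite{Wan26}. That paper is the closest to ours. Its upper bound is about $901k+120\log(1/\delta)+600$, and its lower bound is the larger of $k$ and $\Omega(\log 1/\delta)$.

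The seed length is at least $\log\binom Nk$ for $k\le N/2$~\cite[Proposition~A.1]{CHLW26}. Saks, Srinivasan, Zhou, and Zuckerman~\cite{SSZZ00} reduced min-wise hashing to fooling combinatorial rectangles. With the generator of Gopalan and Yehudayoff~\cite{GY20}, their reduction gives seed length $O(k\log N\cdot\log(k\log N))$ for polynomially small error. The optimal length $O(k\log N)$ was known in two situations. Chen, Huang, and Li~\cite{CHL26} obtain it for $k=\log^{O(1)}N$ with error $2^{-O(\log N/\log\log N)}$. Bounded independence obtains it with polynomially small error for $k=\Omega(\log N)$~\cite{CHLW26}.

Our analysis of bounded independence rests on a discrete moment problem: how far can limited independence move the probability that none of several events occurs? Benjamini, Gurel-Gurevich, and Peled~\cite{BGP12} bounded this probability from above using squares of orthogonal polynomials. Peled, Yadin, and Yehudayoff~\cite{PYY11} showed that their bound is nearly tight when the degree of independence is small compared with the variance of the number of events. We need the opposite regime, where integrality matters~\cite{Pre88} and squares alone give the wrong exponent.

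\subsection{Our Results}

Let $\err_{N,M}(t,k)$ be the largest multiplicative error of a $t$-wise independent family from $[N]$ to $[M]$. Since ties are a separate source of error, we set
$$
\err(t,k):=\sup_N\ \limsup_{M\to\infty}\ \err_{N,M}(t,k),
\qquad
t^*(k,\delta):=\min\{t:\err(t,k)\le\delta\}.
$$
Write $\varphi=(1+\sqrt5)/2$, so that $2\sinh(\ln\varphi)=1$, and define
$$
\Phi(t,k):=\min_{0\le u<\ln\varphi}\frac{e^{-(t-k)u}}{(1-2\sinh u)^k},
\qquad
\tau(k,\lambda):=k+\inf_{0<u<\ln\varphi}\frac{\lambda-k\ln(1-2\sinh u)}{u}.
$$

\begin{theorem}[Summary of Section~\ref{sec:independence}]
If $t\le 3k+1$, then $\err(t,k)=\infty$. If $t\ge 3k+2$, then
$$
\Omega(t^{-3/2})\,\Phi(t,k)\le\err(t,k)\le O(t^{3/2})\,\Phi(t,k).
$$
Consequently $t^*(k,\delta)=(1+o(1))\,\tau(k,\ln 1/\delta)$ as $k+\log 1/\delta\to\infty$, and
$$
t^*(k,\delta)=3k+\log_\varphi\frac1\delta\pm O\Big(\sqrt{k\log(2k/\delta)}\Big).
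$$
\end{theorem}

In particular, the worst-case error of $t$-wise independence for ordinary min-wise hashing is $t^{\pm O(1)}\varphi^{-t}$ for $t\ge5$, and the degree needed for error $\delta$ is asymptotically $1.440\ldots\cdot\log_2(1/\delta)$. The threshold $3k+2$ extends the threshold $5$ of~\cite{KS15} to every $k$.

Our second result goes below the seed length that bounded independence can offer.

\begin{theorem}[Informal Version of Theorem~\ref{thm:seed}]
For all $k\le N$ and $\delta\le1/4$, there is an explicit $k$-min-wise family with multiplicative error $\delta$ and seed length
$$
O\Big(k\log N+\log\frac1\delta\cdot\log\log\frac1\delta\Big).
$$
\end{theorem}

This bound implies all three seed lengths recalled above. For $\delta=N^{-O(1)}$, it lowers the point from which optimal families are known from $k=\Omega(\log N)$ to $k=\Omega(\log\log N)$.

One would like seed length $O(k\log N+\log 1/\delta)$ for every $k$, and we do not achieve this. Theorem~\ref{thm:seed} shows that it would follow from an optimal generator for combinatorial rectangles. Appendix~\ref{app:converse} gives a partial converse: reaching any $k=o(\log\log N)$ with error $1/N$ would improve the best generators for rectangles that we know of.

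\subsection{Notation and Basic Definitions}

We write $\log$ for $\log_2$, and $a=b\pm\varepsilon$ for $|a-b|\le\varepsilon$. Families are multisets carrying the uniform distribution. A random function is $t$-wise independent if its values on any set of at most $t$ keys are independent and uniform. For nonempty disjoint sets $X$ and $Y$, we put $s=|X|$ and
$$
\cE:=\{\max h(Y)<\min h(X)\}.
$$
The symbol $\Pr_U$ refers to a fully random function. We denote by $\Gamma_b$ a sum of $b$ independent exponential variables of mean $1$; its density is $\mu^{b-1}e^{-\mu}/(b-1)!$. We use the estimates $(n/e)^n\le n!\le e\sqrt n\,(n/e)^n$ and the following bound on the effect of ties.

\begin{lemma}[{\cite[Lemma~2.4]{CHLW26}}]\label{lem:ties}
For functions from $[N]$ to $[M]$ and $|Y|=j$, we have $1-N/M\le\binom{s+j}{j}\Pr_U[\cE]\le1$.
\end{lemma}

\section{Bounded Independence}\label{sec:independence}

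As in~\cite{Ind01,FPS11,CHLW26}, we condition on $h(Y)$. This leaves $\ell=t-k$ degrees of independence on $X$, and $\cE$ says that no key of $X$ falls below a threshold. Suppose that $\mu$ keys are expected below it. We will see that $\ell$-wise independence can change the probability of this event by a relative amount of roughly $J_{\ell+1}(2\mu)$, a Bessel function, as long as $2\mu\le\ell$. The relevant value of $\mu$ is distributed like $\Gamma_k$, and averaging over it produces $\Phi$.

For the upper bound, we multiply a Bonferroni polynomial by the square of a shifted Charlier polynomial. For the lower bound, we perturb the uniform distribution by a Laurent coefficient of a function that has modulus one on the unit circle.

\subsection{Upper Bound}

\begin{theorem}\label{thm:upper}
If $t\ge3k+2$, then $\err_{N,M}(t,k)\le O(t^{3/2})\,\Phi(t,k)+N/M$ for all $N$ and $M$.
\end{theorem}

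Let $\ell=t-k$ and $m=\lfloor\ell/2\rfloor$, so that $m\ge k+1$. Fix $u\in[0,\ln\varphi)$ and put $c=2\sinh u$, so that $2u\le c<1$. Define
$$
R(\mu):=2e^3\ell^{3/2}e^{-\ell u+c\mu}+e\sqrt m\,e^{\mu-m}\min\{1,m/\mu\}^m .
$$
Both summands are nondecreasing in $\mu$, and both become nonincreasing after multiplication by $e^{-\mu}$.

\begin{lemma}\label{lem:void}
Let $\mu>0$, and let $Z$ be a nonnegative integer random variable whose first $\ell$ moments are those of $\Poi(\mu)$. Then $|e^\mu\Pr[Z=0]-1|\le R(\mu)$.
\end{lemma}

\begin{proof}
We use the monic Charlier polynomials with parameter $\mu$ (see~\cite{Sze75}),
$$
C_n(z)=\sum_{i=0}^n\binom ni(-\mu)^{n-i}z(z-1)\cdots(z-i+1),
\qquad
\E_{P\sim\Poi(\mu)}\big[C_n(P)^2\big]=n!\,\mu^n .
$$
Note that $|C_n(0)|=\mu^n$. For an integer $b\ge1$, the identity $\E[\Gamma_b^i]=b(b+1)\cdots(b+i-1)$ gives $|C_n(-b)|=\E[(\mu+\Gamma_b)^n]$.

\paragraph{Large Means.}
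Suppose that $\mu\ge m$. As in~\cite{BGP12}, we have $\Pr[Z=0]\le\E[C_m(Z)^2]/C_m(0)^2=m!/\mu^m$. Also $e^{-\mu}\le m!/\mu^m$. Hence $|e^\mu\Pr[Z=0]-1|\le e^\mu m!/\mu^m$, which is at most the second summand of $R(\mu)$.

\paragraph{Small Means.}
Suppose that $\mu<m$, and let $n=\lceil\mu\rceil\le m$. Adding an independent $\Poi(n-\mu)$ variable to $Z$ gives the first $\ell$ moments of $\Poi(n)$ and preserves the relative error. Since $e^{cn}\le e\cdot e^{c\mu}$, it suffices to assume $\mu=n$ and prove
\begin{equation}\label{eq:goal}
|e^n\Pr[Z=0]-1|\le2e^2\ell^{3/2}e^{-\ell u+cn}.
\end{equation}

For $b\in\{\ell-2n,\ \ell-2n+1\}$ with $b\ge1$, consider the polynomial
$$
p(z)=\prod_{i=1}^{b-1}\Big(1-\frac zi\Big)\cdot\frac{C_n(z-b)^2}{C_n(-b)^2},
$$
which has degree at most $\ell$. It equals $1$ at $0$ and vanishes at $1,\dots,b-1$, and $(-1)^{b-1}p(z)\ge0$ for $z\ge b$. On the nonnegative integers it is therefore an upper bound for $\ind[z=0]$ when $b$ is odd, and a lower bound when $b$ is even. Its expectation is the same under $Z$ and under $\Poi(n)$. Using $\frac1{z!}\binom{z-1}{b-1}\le\frac1{b!\,(z-b)!}$ for $z\ge b$, we obtain
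$$
(-1)^{b-1}\big(e^n\Pr[Z=0]-1\big)
\le\sum_{z\ge b}\frac{n^z}{z!}\binom{z-1}{b-1}\frac{C_n(z-b)^2}{C_n(-b)^2}
\le\frac{e^n\,n^{b+n}\,n!}{b!\,C_n(-b)^2}=:\rho .
$$

For every $g>0$,
$$
|C_n(-b)|\ge(n+g)^n\Pr[\Gamma_b\ge g]\ge(n+g)^ne^{-g}\frac{g^{b-1}}{(b-1)!}.
$$
Substituting this and bounding $n!$ and $b!$ from above gives
$$
\rho\le e^2\sqrt{nb}\,\Big(\frac gb\Big)^2\Big(\frac n{n+g}\Big)^{2n}\Big(\frac{nb}{g^2}\Big)^be^{2g-b}.
$$
Choose $v>0$ with $2n\cosh v=2n+b$, and take $g=n(e^v-1)$. Then
$$
n+g=ne^v,\qquad g^2=nb\,e^v=b(n+g),\qquad 2g-b=2n\sinh v .
$$
The middle identity implies $g\le b+\sqrt{nb}$. Hence $\sqrt{nb}\,(g/b)^2\le2(n+b)\sqrt{n/b}\le2\ell^{3/2}$, and
$$
\rho\le2e^2\ell^{3/2}e^{-(2n+b)v+2n\sinh v}\le2e^2\ell^{3/2}e^{-\ell u+cn}.
$$
The last step uses that $v$ minimizes the exponent over $[0,\infty)$ and that $2n+b\ge\ell$.

Both parities of $b$ are available unless $\ell=2n$, when only $b=1$ is. In that case the missing lower bound is immediate, since the relative error is at least $-1$ and $e^{-\ell u+cn}\ge1$. This proves~\eqref{eq:goal}.
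\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $|Y|=j\le k$. Condition on $h(Y)$, and put $\theta=\max h(Y)/M$. The indicators of $h(x)\le\max h(Y)$, for $x\in X$, are $\ell$-wise independent and have mean $\theta$. If $\theta=1$, then $\cE$ is impossible, as it is for a fully random function.

Otherwise, replace each indicator that equals $1$ by an independent sample of $\Poi(-\ln(1-\theta))$ conditioned to be positive. This produces $\ell$-wise independent Poisson variables, whose sum vanishes exactly when $\cE$ holds. Lemma~\ref{lem:void} applies to the sum with $\mu(\theta)=-s\ln(1-\theta)$, and gives
$$
\big|\Pr[\cE\mid h(Y)]-(1-\theta)^s\big|\le(1-\theta)^sR(\mu(\theta)).
$$

The right side is nonincreasing in $\theta$, and $\theta$ stochastically dominates the maximum of $j$ independent uniform points of $[0,1]$. Therefore
$$
\binom{s+j}j\big|\Pr[\cE]-{\Pr}_U[\cE]\big|\le\int_0^1\binom{s+j}j\,j\theta^{j-1}(1-\theta)^sR(\mu(\theta))\,d\theta .
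$$
The weight in front of $R$ is the density of the $j$-th smallest of $s+j$ uniform points. Under this density, $-\ln(1-\theta)$ is the $j$-th smallest of $s+j$ standard exponential variables. So $\mu(\theta)$ has the law of $\sum_{i=1}^j\frac s{s+i}\xi_i$, with independent standard exponentials $\xi_i$, and is stochastically dominated by $\Gamma_k$. As $R$ is nondecreasing, the integral is at most
$$
\E[R(\Gamma_k)]=2e^3\ell^{3/2}\frac{e^{-\ell u}}{(1-c)^k}+e\sqrt m\,e^{-m}\frac{m^k}{k!}\cdot\frac m{m-k}.
$$
Finally, $m^k/k!\le e^{(1-c)m}(1-c)^{-k}$ and $e^{-cm}\le e^{-(\ell-1)u}$. Both terms are thus $O(t^{3/2})\,e^{-\ell u}(1-c)^{-k}$. Minimize over $u$ and apply Lemma~\ref{lem:ties}.
\end{proof}

\subsection{Lower Bound}

\begin{theorem}\label{thm:lower}
If $t\ge3k+2$, then $\err(t,k)\ge\Omega(t^{-3/2})\,\Phi(t,k)$. If $t\le3k+1$, then $\err(t,k)=\infty$.
\end{theorem}

The next lemma hides a perturbation on $X$ behind a parity of the keys of $Y$. Parity constraints were used in the lower bounds of~\cite{PT16,CHLW26}. Here they allow the independence on $X$ and on $Y$ to add up.

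\begin{lemma}\label{lem:transfer}
Fix $k$, $\ell$, and $0<\eta\le1/2$. Suppose that for all large $s$ and all $\theta\in(0,\eta)$ we have a function $\gamma_{s,\theta}:\{0,\dots,s\}\to[-1,1/\eta-1]$, measurable in $\theta$, such that $\gamma_{s,\theta}(0)\ge0$ and
\begin{equation}\label{eq:moments}
\E_{Z\sim\Bin(s,\theta)}\big[\gamma_{s,\theta}(Z)Z^i\big]=0\qquad(0\le i\le\ell).
\end{equation}
Then
$$
\err(k+\ell,k)\ge\int_0^\infty\frac{\mu^{k-1}e^{-\mu}}{(k-1)!}\ \liminf_{s\to\infty}\gamma_{s,\mu/s}(0)\,d\mu .
$$
\end{lemma}

\begin{proof}
Let $|Y|=k$, and first take hash values in $[0,1)$. Put $\kappa=\eta/(1-\eta)\le1$. For $v<\eta$, let $\chi(v)=1$ and $\bar v=v$. For $v\ge\eta$, let $\chi(v)=-\kappa$ and $\bar v=\kappa(v-\eta)$. When $v$ is uniform, $\chi(v)$ has mean zero and is independent of $\bar v$.

Let $\Theta=\max_{y\in Y}\overline{h(y)}$ and $Z=|\{x\in X:h(x)<\Theta\}|$. We give $h$ the density
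$$
1+\gamma_{s,\Theta}(Z)\prod_{y\in Y}\chi(h(y))
$$
with respect to the uniform measure. It is nonnegative because $\gamma_{s,\Theta}\in[-1,1/\kappa]$ and the product lies in $[-\kappa,1]$.

Consider a set of at most $k+\ell$ keys. If it omits some $y\in Y$, then integrating over $h(y)$ removes the perturbation. Otherwise it contains at most $\ell$ keys of $X$. Fix $h(Y)$, and take any bounded function of the values of those keys. Under the uniform measure, its conditional expectation given $Z$ is a polynomial in $Z$ of degree at most $\ell$, since the keys below $\Theta$ form a uniform $Z$-subset of $X$. By~\eqref{eq:moments}, the perturbation again contributes nothing. So the density has total mass one and is $(k+\ell)$-wise independent.

If $\cE$ holds and some $h(y)\ge\eta$, then all of $h(X)$ exceeds $\eta$. Hence
$$
\Pr[\cE]-\binom{s+k}k^{-1}=\int_0^\eta k\theta^{k-1}(1-\theta)^s\gamma_{s,\theta}(0)\,d\theta\ \pm\ \frac{(1-\eta)^s}\eta .
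$$
Multiply by $\binom{s+k}k$, substitute $\theta=\mu/s$, and let $s\to\infty$. Fatou's lemma gives the claimed integral as a lower bound.

It remains to pass to finite families. The function $\lfloor Mh\rfloor+1$ is $(k+\ell)$-wise independent, and its probability of $\cE$ tends to that of $h$ as $M\to\infty$. The $(k+\ell)$-wise independent distributions on $[M]^{X\cup Y}$ form a rational polytope. So $\Pr[\cE]$ is maximized at a rational point, which is the uniform distribution on a finite multiset.
\end{proof}

\paragraph{A Bounded Perturbation.}
Let $\ell=t-k$ and $n=\ell+1$. For $\theta<1/2$, put $\omega=\theta/(1-\theta)<1$ and
$$
A(\zeta)=\frac{1+\omega\zeta}{1+\omega/\zeta},
\qquad
\gamma(z)=[\zeta^n]\ A(\zeta)^{s-z}(-\zeta)^z ,
$$
where $[\zeta^n]$ is the Laurent coefficient on the unit circle. These coefficients are real. Since $|A|=1$ on the circle, $|\gamma(z)|\le1$.

The key identity is
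$$
(1-\theta)A(\zeta)-\theta\zeta=\frac{1-\theta-\theta\omega}{1+\omega/\zeta}=:A_0(\zeta),
$$
whose right side contains no positive power of $\zeta$. For $Z\sim\Bin(s,\theta)$, it gives
$$
\E\big[\gamma(Z)w^Z\big]=[\zeta^n]\big(A_0(\zeta)+\theta(1-w)\zeta\big)^s .
$$
Only terms divisible by $(1-w)^n$ contribute to this coefficient. Differentiating up to $\ell$ times at $w=1$ proves~\eqref{eq:moments}.

For $\theta=\mu/s$ and $s\to\infty$, the function $A^s$ converges uniformly on the circle to $e^{\mu(\zeta-1/\zeta)}=\sum_iJ_i(2\mu)\zeta^i$, the generating function of the Bessel functions~\cite{Wat44}. Thus $\gamma(0)\to J_n(2\mu)$. Take $\gamma_{s,\theta}=\pm\gamma$, with the sign that makes $\gamma_{s,\theta}(0)\ge0$. Lemma~\ref{lem:transfer} with $\eta=1/2$ yields
\begin{equation}\label{eq:bessel}
\err(t,k)\ge\E\big|J_n(2\Gamma_k)\big| .
\end{equation}

\paragraph{Estimating the Bessel Function.}
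For $0<\mu\le n/2$, let $K(\mu)=\min_{v\ge0}e^{-nv+2\mu\sinh v}$, the function in Kapteyn's classical upper bound for $J_n(2\mu)$. The minimum is attained where $2\mu\cosh v=n$. We need the reverse estimate
\begin{equation}\label{eq:kapteyn}
J_n(2\mu)\ge\frac{K(\mu)}{e\sqrt n},
\end{equation}
and include its short proof.

Write $\partial=\mu\frac d{d\mu}$ and $y=J_n(2\mu)$. Then $\partial\ln K=\sqrt{n^2-4\mu^2}$, and Bessel's equation reads $\partial^2y=(n^2-4\mu^2)y$. Since $y=\mu^n/n!+O(\mu^{n+2})$ near $0$, the equation keeps $y$ and $\partial y$ positive on $(0,n/2]$. The expression $(\partial y)^2-(n^2-4\mu^2)y^2$ tends to $0$ as $\mu\to0$, and applying $\partial$ to it gives $8\mu^2y^2\ge0$. Hence $\partial\ln y\ge\partial\ln K$, so $y/K$ is nondecreasing. Its limit at $0$ is $(n/e)^n/n!$, which proves~\eqref{eq:kapteyn}.

Now let $t\ge3k+2$, so that $n>2k$. There is $u\in(0,\ln\varphi)$ such that $\mu_0:=k/(1-2\sinh u)$ satisfies $2\mu_0\cosh u=n$. Then $k\le\mu_0<n/2$ and $K(\mu_0)=e^{-nu+\mu_0-k}$.

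On the interval $[\mu_0-1/2,\mu_0]$, we have $K'/K\le n/\mu\le4\cosh u<5$, so $K(\mu)\ge e^{-5/2}K(\mu_0)$. On the same interval, the density of $\Gamma_k$ is at least
$$
\Big(1-\frac1{2\mu_0}\Big)^{k-1}\frac{\mu_0^{k-1}e^{-\mu_0}}{(k-1)!}\ge\frac{\sqrt k}{2e\mu_0}\Big(\frac{\mu_0}k\Big)^ke^{k-\mu_0}.
$$
Together with~\eqref{eq:bessel} and~\eqref{eq:kapteyn}, this gives
$$
\err(t,k)\ge\Omega(n^{-3/2})\frac{e^{-nu}}{(1-2\sinh u)^k}\ge\Omega(t^{-3/2})\,\Phi(t,k),
$$
which is the first part of Theorem~\ref{thm:lower}.

\paragraph{Below the Threshold.}
For the second part, it suffices to treat $t=3k+1$, that is, $\ell=2k+1$. For $\mu=s\theta>1$, put $\xi(z)=(z-\mu)/\sqrt\mu$. Let $\nu$ be the measure with mass $\mu^{-k}$ at each of the points $0$ and $\lceil2\mu\rceil$.

For $i\le2k$, we have $|\int\xi^i\,d\nu|=O_k(1)$ directly. The same holds for $i=2k+1$, because the two atoms nearly cancel:
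$$
\int\xi^{2k+1}\,d\nu=\sqrt\mu\,\big((1+O(1/\mu))^{2k+1}-1\big).
$$

We cancel these moments near the mean. Consider the matrix
$$
\Big(\E\big[\xi(Z)^{i+j}\,\ind[|\xi(Z)|\le1]\big]\Big)_{0\le i,j\le\ell}.
$$
For $Z\sim\Poi(\mu)$ and $\mu\to\infty$, it converges to its Gaussian analogue, which is positive definite. Also, $\Bin(s,\mu/s)$ is within total variation distance $\mu^2/s$ of $\Poi(\mu)$. So there is $\mu_1=\mu_1(k)>1$ with the following property. For every $\mu_2>\mu_1$, all sufficiently large $s$, and all $\mu\in[\mu_1,\mu_2]$, the matrix for $Z\sim\Bin(s,\mu/s)$ has an inverse of norm $O_k(1)$, with a constant independent of $\mu_2$.

Solving a linear system now gives a polynomial $q$ of degree at most $\ell$, with coefficients $O_k(1)$, such that
$$
\gamma_{s,\theta}(z):=a\left(\frac{\nu(z)}{\Pr[Z=z]}-q(\xi(z))\,\ind[|\xi(z)|\le1]\right)
$$
satisfies~\eqref{eq:moments}. A small constant $a=a(k)>0$ ensures $\gamma_{s,\theta}\ge-1$. Set $\gamma_{s,\theta}=0$ when $s\theta\notin[\mu_1,\mu_2]$.

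For large $s$, these functions are bounded above in terms of $k$ and $\mu_2$, so Lemma~\ref{lem:transfer} applies with a small enough $\eta$. Since $|\xi(0)|>1$, we have $\gamma_{s,\mu/s}(0)\to a\mu^{-k}e^\mu$ on $[\mu_1,\mu_2]$. Therefore
$$
\err(3k+1,k)\ge\frac a{(k-1)!}\ln\frac{\mu_2}{\mu_1}.
$$
Letting $\mu_2\to\infty$ completes the proof of Theorem~\ref{thm:lower}.\qed

\subsection{The Degree of Independence}

\begin{corollary}
Let $0<\delta<1$, $\lambda=\ln(1/\delta)$, and $\Delta=\log(2+k+\lambda)$. Then
$$
t^*(k,\delta)=\tau(k,\lambda)\pm O\big(\Delta+\sqrt{k\Delta}\big),
\qquad
0\le\tau(k,\lambda)-3k-\frac\lambda{\ln\varphi}\le O\big(\sqrt{k\lambda}\big).
$$
\end{corollary}

\begin{proof}
The lower bound on $\tau$ follows from $-\ln(1-2\sinh u)\ge2u$. For the upper bound when $\lambda\le k$, take $u=\frac14\sqrt{\lambda/k}$ and use $-\ln(1-2\sinh u)=2u+O(u^2)$. When $\lambda>k$, take $u=\ln\varphi-\frac14\sqrt{k/\lambda}$ and use $1-2\sinh u\ge2(\ln\varphi-u)$.

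The function $\tau(k,\cdot)$ is increasing and concave, as an infimum of increasing affine functions, and $\tau(k,0)=3k$. So changing its argument by $O(\Delta)$ changes its value by $O(\Delta+\sqrt{k\Delta})$. By definition, $\Phi(t,k)\le e^{-\lambda'}$ is equivalent to $t\ge\tau(k,\lambda')$ for every $\lambda'>0$.

Let $C$ be a large constant. Theorem~\ref{thm:upper} gives $t^*\le\lceil\tau(k,\lambda+C\Delta)\rceil+2$, and in particular $t^*=O(k+\lambda)$. Theorem~\ref{thm:lower} then gives $t^*\ge3k+2$ and $\Phi(t^*,k)\le e^{-\lambda+C\Delta}$. Hence $t^*\ge\tau(k,\max\{0,\lambda-C\Delta\})$.
\end{proof}

\section{Shorter Seeds}\label{sec:seed}

We now turn to explicit families. A random function $\sigma:[N]\to[D]$ \emph{fools rectangles with error $\varepsilon$} if, for all $S_1,\dots,S_N\subseteq[D]$, the probability that $\sigma(x)\in S_x$ for every $x$ is $\prod_x(|S_x|/D)\pm\varepsilon$. A random bit string is \emph{$\beta$-biased} if every nontrivial $\pm1$-valued character has expectation at most $\beta$ in absolute value. We rely on two known constructions.

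\begin{lemma}[\cite{GY20}]\label{lem:gy}
There is an explicit $\sigma:[N]\to[D]$ that fools rectangles with error $\varepsilon$ and has seed length $O\big((\log\log N+\log(D/\varepsilon))\log\log(D/\varepsilon)\big)$.
\end{lemma}

\begin{lemma}[\cite{NN93}]\label{lem:nn}
There is an explicit $\beta$-biased distribution on $n$ bits with seed length $O(\log(n/\beta))$.
\end{lemma}

The reduction of~\cite{SSZZ00} needs rectangles to be fooled with error about $\delta N^{-k}$. We show that error $(\delta2^{-k})^{O(1)}$ is enough.

\begin{theorem}\label{thm:seed}
Let $N\ge2$, $1\le k\le N$, $0<\delta\le1/4$, and $L=\log1/\delta$. There are $D$ and $\varepsilon$ with $\log(D/\varepsilon)=O(k+L)$ for which the following holds. Any $\sigma:[N]\to[D]$ with seed length $S$ that fools rectangles with error $\varepsilon$ yields, explicitly, a $k$-min-wise family with error $\delta$, range $M=(N/\delta)^{O(1)}$, and seed length
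$$
S+O(k\log N+L).
$$
In particular, there is an explicit such family with seed length $O(k\log N+L\log L)$.
\end{theorem}

We apply $\sigma$ only to the leading $O(1+L/k)$ bits of each hash value. Enumerating those bits on all of $Y$ then costs a factor of only $2^{O(k+L)}$. Once the leading bits are random, the remaining bits have so little influence that $O(k)$ moments control them.

Adding a rectangle generator to a function of limited independence is an idea used in~\cite{CHL26}. The expansion around the mean in the third step below follows the alphabet reduction of~\cite{GMRTV12,GY20}. The use of small bias against threshold tests goes back to~\cite{EGLNV98}.

\paragraph{The Construction.}
Let $\Lambda$ be the least power of two that is at least $2^{17}(16/\delta)^{1/k}$, and let $M=2^w$ be the least power of two that is at least $\max\{2\Lambda^2,4N/\delta\}$. Set
$$
\ell=4k,\quad D=\Lambda^2,\quad Q=\frac MD,\quad\varepsilon=\Lambda^{-4k},\quad
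\beta'=\frac\delta{12MN^k},\quad\beta=\frac{\beta'}{2(\ell+1)(2Nw)^{5k}} .
$$
Identify $v\in[M]$ with the $w$-bit expansion of $v-1$. Write $v=aQ+r$ with $0\le a<D$ and $r\in[Q]$, and call $a$ the high part and $r$ the low part. Let $g:[N]\to\{0,1\}^w$ be $\beta$-biased as a string of $Nw$ bits, and independent of $\sigma$. Viewing $\sigma(x)$ as a string of $\log D$ bits, define
$$
h(x):=g(x)\oplus\big(\sigma(x)\,\|\,0^{\log Q}\big).
$$
Let $h'$ be defined in the same way, with a fully random $\sigma$. Both $h$ and $h'$ are $\beta$-biased.

We have $\log(D/\varepsilon)=O(k+L)$ and $w=O(\log N+L)$. By Lemma~\ref{lem:nn}, the seed length of $g$ is $O(k\log N+k\log w+L)$. This is $O(k\log N+L)$, since $k\log L\le k\log k+L$. With Lemma~\ref{lem:gy}, we get $S=O((\log\log N+k+L)\log(k+L))=O(k\log N+L\log L)$. It remains to bound the error.

\paragraph{Tests Fooled by Small Bias.}
Fix $X$ and $Y$, let $j=|Y|$, and put $B=\binom{s+j}j\le N^k$. For $\theta\in[M]$, let $I_\theta=\ind[\max h(Y)=\theta]$. The same symbols are used for $h'$ and for a fully random function.

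A $\beta$-biased distribution changes the expectation of a test by at most $\beta$ times its Fourier $\ell_1$-norm, and this norm is submultiplicative. An initial or final segment of $[M]$ or $[Q]$ is a disjoint union of at most $w$ subcubes, so its indicator has norm at most $w$. Call such an indicator of one hash value, or of its low part, a \emph{threshold}. Note that $I_\theta$ is a difference of two products of $j$ thresholds.

It follows that, under $h$ and $h'$, each of the following tests has its uniform expectation up to $\pm\beta'$:
\begin{itemize}
\item a product of at most $5k$ thresholds, or a difference of two such products;
\item $I_\theta\sum_{i=0}^\ell c_i(W-\nu)^i$, where $|c_i|\le1$, $0\le\nu\le N$, and $W$ is a sum of at most $N$ thresholds.
\end{itemize}

If $s<\ell$, then $I_\theta\ind[\cE]$ is a test of the first kind. Summing over $\theta$ and using Lemma~\ref{lem:ties} bounds the error by $BM\beta'+N/M\le\delta$. From now on, assume $s\ge\ell$.

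We record two estimates. First, a binomial variable $W$ of mean $\nu$ satisfies $\E e^{z(W-\nu)}\le e^{\nu z^2}$ for $|z|\le1$. Taking $z=(1+\nu/\ell)^{-1/2}$ and using $x^\ell/\ell!\le\cosh x$ gives
\begin{equation}\label{eq:central}
\E\big[(W-\nu)^\ell\big]\le\ell!\,e^\ell(1+\nu/\ell)^{\ell/2}.
\end{equation}
Second, define $\lambda_\theta=s\theta/(\ell M)$. Since $B\le(2s)^j/j!$, every $\lambda\ge1$ satisfies
\begin{equation}\label{eq:weight}
B\sum_{\theta:\,\lambda_\theta\le\lambda}{\E}_U[I_\theta]\le\frac{(2\ell\lambda)^j}{j!}\le\frac{(2\ell\lambda)^k}{k!}\le(22\lambda)^k .
\end{equation}
Call $\theta$ \emph{small} if $\lambda_\theta\le\Lambda$, and \emph{large} otherwise.

\paragraph{Step 1: Large Thresholds.}
For large $\theta$, let $W$ count the keys $x\in X$ with $h(x)\le\theta$. Its uniform mean is $\nu=\ell\lambda_\theta$, and $I_\theta\ind[\cE]\le I_\theta(W-\nu)^\ell/\nu^\ell$. By~\eqref{eq:central}, the uniform expectation of the right side is at most
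$$
{\E}_U[I_\theta]\,(2e^2/\lambda_\theta)^{2k}\le{\E}_U[I_\theta]\,(15/\lambda_\theta)^{2k}.
$$
Group the thresholds according to $\lambda_\theta\in(2^i\Lambda,2^{i+1}\Lambda]$ and apply~\eqref{eq:weight}. Under $h$, and also under a fully random function,
\begin{equation}\label{eq:step1}
B\Pr[\cE,\ \max h(Y)\text{ large}]
\le\sum_{i\ge0}(44\cdot2^i\Lambda)^k\Big(\frac{15}{2^i\Lambda}\Big)^{2k}+BM\beta'
\le2\Big(\frac{9900}\Lambda\Big)^k+BM\beta' .
\end{equation}

\paragraph{Step 2: Randomizing the High Parts.}
Fix $g$. Each assignment to $\sigma|_Y$ determines $\max h(Y)$. The event that $\sigma$ takes this assignment and that $\cE$ holds is a rectangle in $\sigma$. The number of assignments that give a small maximum is $D^j\Pr[\max h'(Y)\text{ small}\mid g]$.

Averaging over $g$, and using~\eqref{eq:weight} together with a test of the first kind, we see that replacing $h$ by $h'$ changes $B\Pr[\cE,\ \max h(Y)\text{ small}]$ by at most
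\begin{equation}\label{eq:step2}
\varepsilon D^k\big((22\Lambda)^k+B\beta'\big)\le2(22/\Lambda)^k .
\end{equation}

\paragraph{Step 3: Randomizing the Low Parts.}
Fix a small $\theta=aQ+r$. Now let $W$ count the keys of $X$ whose low part is at most $r$. Its uniform mean is $\nu=sr/Q\le s\theta/Q\le D\ell\Lambda$.

Under $h'$, and under a fully random function, the high parts are uniform, mutually independent, and independent of the low parts. Averaging over the high parts on $X$ gives $\E[I_\theta\ind[\cE]]=\E[I_\theta F(W)]$ in both cases, where
$$
F(W)=\alpha^{s-W}(\alpha-1/D)^W,\qquad\alpha=1-a/D .
$$

If $a=D-1$, then $0\le F\le D^{-s}\le(60/\Lambda)^{2k}$.

Otherwise $F(z)=\alpha^s(1-q)^z$ with $q=1/(\alpha D)\le1/2$. For $z\ge0$ and $i\le\ell\le s$, we have $|F^{(i)}(z)|\le\alpha^s(2q)^i\le(2/D)^i$. Let $p$ be the Taylor polynomial of $F$ at $\nu$ of degree $\ell-1$. Then
$$
F(W)=p(W)\pm\frac{(2/D)^\ell}{\ell!}(W-\nu)^\ell .
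$$
After multiplication by $I_\theta$, both $p(W)$ and the remainder bound are tests of the second kind. By~\eqref{eq:central}, the remainder bound has uniform expectation at most
$$
(2e/D)^\ell(2D\Lambda)^{\ell/2}=(8e^2/\Lambda)^{2k}\le(60/\Lambda)^{2k}.
$$

In either case, the values of $\E[I_\theta\ind[\cE]]$ under $h'$ and under a fully random function differ by at most $2\,{\E}_U[I_\theta](60/\Lambda)^{2k}+2\beta'$. Summing over small $\theta$, multiplying by $B$, and applying~\eqref{eq:weight} gives a total of at most
\begin{equation}\label{eq:step3}
2(79200/\Lambda)^k+2BM\beta' .
\end{equation}

\paragraph{Conclusion.}
By~\eqref{eq:step1}, \eqref{eq:step2}, \eqref{eq:step3}, and Lemma~\ref{lem:ties},
$$
\big|B\Pr[\cE]-1\big|\le6\Big(\frac{2^{17}}\Lambda\Big)^k+3BM\beta'+\frac NM\le\frac{3\delta}8+\frac\delta4+\frac\delta4<\delta .
$$
This proves Theorem~\ref{thm:seed}.\qed

\appendix
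\section{From Min-Wise Hashing to Rectangles}\label{app:converse}

\begin{proposition}
Let $\mathcal H$ be a min-wise family on $N=2dq$ keys with error $\delta\le1/2$, and let $r=\lceil\log1/\delta\rceil$. Suppose that $\varepsilon:=8\delta(8er^2)^d<1$. One pass over $\mathcal H$ produces a multiset of at most $|\mathcal H|$ points of $[q]^d$ that fools rectangles with error $\varepsilon$.
\end{proposition}

\begin{proof}
Split the keys into $d$ rows, each identified with $[q]$, and a set $V$ of $dq$ further keys. For $h\in\mathcal H$, let $T_i$ be the set of keys $x$ in row $i$ with $h(x)\le\min h(V)$. If every $T_i$ is a singleton, output the point $(T_1,\dots,T_d)$. Otherwise discard $h$.

A set $W$ of row keys misses every $T_i$ if and only if $\min h(V)<\min h(W)$. This happens when a key of $V$ is the strict minimum of $V\cup W$, and it fails when a key of $W$ is. By the min-wise property, its probability is $|V|/(|V|+|W|)\pm\delta$.

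Given $S_1,\dots,S_d\subseteq[q]$, define
$$
P(z_1,\dots,z_d)=\E_{h\sim\mathcal H}\prod_{i=1}^dz_i^{|T_i|}\,\ind[T_i\subseteq S_i],
$$
and let $P_0$ be the same polynomial for a uniformly random ordering. For $z\in[0,1]^d$, the value $P(z)$ is the probability that a random set $W$ misses every $T_i$. Here $W$ contains all keys of row $i$ outside $S_i$, and each key of $S_i$ independently with probability $1-z_i$. Hence $|P-P_0|\le\delta$ on $[0,1]^d$.

Both polynomials have nonnegative coefficients of sum at most $1$. Delete all monomials in which some variable has degree greater than $r$. On $[0,1/2]^d$, this changes each polynomial by at most $\delta/2$, so the truncated polynomials differ there by at most $2\delta$. Markov's inequality for polynomials states that $|f'(0)|\le4r^2\max_{[0,1/2]}|f|$ when $\deg f\le r$. Applying it in each variable shows that the coefficients of $z_1\cdots z_d$ in $P$ and $P_0$ differ by at most $\varepsilon_0:=2\delta(4r^2)^d$.

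In $P$, this coefficient is the probability that a point is output and lies in $S_1\times\dots\times S_d$. In $P_0$, it equals $p_0\prod_i(|S_i|/q)$, where
$$
p_0=\frac{d!\,q^d\cdot dq}{N(N-1)\cdots(N-d)}\ge\frac12(2e)^{-d}.
$$
Taking every $S_i=[q]$ shows that a point is output with probability $p_0\pm\varepsilon_0$, which is positive. Conditioned on this event, the error is at most $2\varepsilon_0/p_0\le\varepsilon$.
\end{proof}

Take $d=\lfloor\sqrt{\log N}\rfloor$, $q=\lfloor N/(2d)\rfloor$, and $\delta=1/N$, discarding surplus keys. Then $\varepsilon=N^{-1+o(1)}$. For these parameters, Lemma~\ref{lem:gy} gives a multiset of size $N^{O(\log\log N)}$, and we know of no smaller explicit construction. Every $k$-min-wise family is min-wise. So an explicit family with error $1/N$ and seed length $O(k\log N)$, for any $k=o(\log\log N)$, would reduce this size to $N^{o(\log\log N)}$.

\end{document}
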